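# The degrees of freedom of generic block-fading MIMO channels with any number of antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koliander, Riegler, Durisi and Hlawatsch determined the degrees of freedom of the noncoherent generic block-fading MIMO channel when there are few enough transmit antennas and enough receive antennas. For rank-one correlation we remove both conditions and give the exact value for all antenna numbers and block lengths. It can exceed the previously known lower bound, because the transmitter can align its signals at some of the receive antennas. For correlation of arbitrary rank we determine the pre-log to within less than one, and exactly in several new regimes. We also show, for every rank, that the earlier lower bound is optimal among inputs that do not depend on the correlation matrices.

## 1. Model and results

### 1.1 The channel

There are $T$ transmit antennas and $R$ receive antennas. The block length is $N$ and the correlation rank is $Q$, with $1\le Q<N$. The input in one block is a matrix $x\in\mathbb C^{N\times T}$ with columns $x_t$. Receive antenna $r$ observes
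$$
y_r=B_r(x)s_r+w_r,\qquad B_r(x)=\big[\operatorname{diag}(x_1)Z_{r,1}\ \cdots\ \operatorname{diag}(x_T)Z_{r,T}\big]\in\mathbb C^{N\times TQ}.
$$
The matrices $Z_{r,t}\in\mathbb C^{N\times Q}$ are fixed and known at both ends. The vectors $s_r\sim\mathcal{CN}(0,I_{TQ})$ and $w_r\sim\mathcal{CN}(0,I_N)$ are independent, unknown, and redrawn in each block. The power constraint is $\mathbb E\|x\|^2\le N\rho$. This is the model of [1], with the factor $\sqrt{\rho/T}$ absorbed into $x$. Norms are Frobenius norms and logarithms are natural.

Write $\mathcal I(x)=I(x;y)$. The capacity is $\mathcal C(\rho)=N^{-1}\sup\mathcal I(x)$. Let $D^-$ and $D^+$ be the lower and upper limits of $N\mathcal C(\rho)/\log\rho$ as $\rho\to\infty$, and write $D$ when they agree. The number of degrees of freedom, or pre-log, is $\chi=D/N$. "Almost every $Z$" refers to Lebesgue measure on the tuples $Z=(Z_{r,t})$.

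Put
$$
\tau=\frac{RN}{N+RQ-1},\qquad M=\Big\lfloor\frac{N-1}{Q}\Big\rfloor .
$$
Then $\tau(N-1)=R(N-Q\tau)$, $\ 1\le Q\tau<N$, and $\tau\le R$.

### 1.2 Previous results

Koliander, Riegler, Durisi and Hlawatsch [1, Theorems 2 and 4] proved that for almost every $Z$,
$$
D_0:=\max_{0\le m\le T}\min\{m(N-1),\,R(N-mQ)\}\ \le\ D^-\le D^+\le\ T(N-1). \tag{1}
$$
The lower bound uses i.i.d. Gaussian inputs on $m$ antennas. They restrict to $m\le R$, which does not change the maximum because $\tau\le R$.

Their main theorem is that $D=T(N-1)$ if $T<N/Q$ and $R\ge T(N-1)/(N-TQ)$. These two conditions are equivalent to $T\le\tau$. The bounds in (1) differ whenever $T>\tau$. To my knowledge, apart from the trivial coherent bound $D^+\le RN$, they are still the best known for this model.

Other results concern different models.

- Zheng and Tse [2] solved constant block fading, and Ngo, Yang and Guillaud [7] extended their formula to non-Gaussian fading.
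- When all $Z_{r,t}$ are equal, the pre-log is known for $T=R=1$ [3] and, under a rank condition, for $T=1$ [4, 5]. Karzand and Zheng [6] give MIMO achievability results in that setting.
- Xiong et al. [8] treat spatially sparse channels.

### 1.3 New results

The first theorem completes the rank-one case, which is the case stated in the abstract of [1] and plotted in its Figure 1.

**Theorem 1.** Let $Q=1$ and $T>\tau$. Put $m=\lfloor\tau\rfloor+1$ and $c=N-m$. For almost every $Z$,
$$
D=\max\left\{(m-1)(N-1),\ \ Rc+\Big\lfloor\frac{m(N-1)-Rc}{c+2}\Big\rfloor\right\}.
$$

Neither bound in (1) is tight in general. For $(T,R,N)=(3,6,4)$, (1) gives $3/2\le\chi\le9/4$, and the true value is $7/4$. More generally, for $N\ge4$, $T\ge N-1$ and $R=(N-1)(N-2)$, we get $D=D_0+\lfloor (N-1)/3\rfloor$.

Theorem 1 follows from two bounds that hold for every $Q$.

**Theorem 2 (achievability).** Let $2\le m\le T$ and $c=N-mQ\ge1$. Let $a\in\{0,\dots,R\}$ satisfy
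$$
a(c+1)\le N-1,\qquad Rc+a\le m(N-1)-a(c+1).
$$
Then $D^-\ge Rc+a$ for almost every $Z$.

The count behind this is as follows. With $m$ active antennas the input has $m(N-1)$ useful parameters, and each receive antenna supplies $c$ equations for them. Forcing the rank of one $B_r(x)$ to drop by one uses up $c+1$ parameters and supplies one more equation. We do this at $a$ receive antennas.

For the converse, put $k_*=\lfloor Q\tau\rfloor+1\in\{2,\dots,N\}$ and $c_*=N-k_*$. Define
$$
A=\max_{a\in\mathbb Z_{\ge0}}\min\Big\{Rc_*+a,\ \frac{k_*(N-1)}Q-a(c_*+1)\Big\},\qquad
D^*=\max\Big\{\frac{(k_*-1)(N-1)}Q,\ A\Big\}.
$$

**Theorem 3 (converse).** We have $D^*\le\tau(N-1)$, and for almost every $Z$,
$$
N\mathcal C(\rho)\le\min\{T(N-1),\ M(N-1),\ D^*\}\log\rho+O(\log\log\rho).
$$

**Corollary 4.** For every $Q$ and almost every $Z$:

- **(a)** With $t=\min\{T,\tau\}$, we have $\lfloor t\rfloor(N-1)\le D^-\le D^+\le t(N-1)$. So the pre-log is always determined to within less than one, and exactly if $\tau$ is an integer.
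- **(b)** If $R\ge M(N-1)/(N-MQ)$, then $D=\min\{T,M\}(N-1)$ for every $T$. The largest pre-log over all $T$ and $R$ is exactly $M(1-1/N)$.
- **(c)** If $T\ge R$ and $N\ge R^2Q^2$, then $D=R(N-RQ)$.
- **(d)** If $k_*=mQ$ for an integer $m$ with $2\le m\le T$, and $D^*=A$, then $D=A$.

For example, (d) gives $D=6$ for $Q=2$, $N=R=5$ and $T\ge2$, whereas $D_0=5$.

The inputs in Theorem 2 depend on $Z$. The last result shows that any improvement on $D_0$ requires this.

**Theorem 5.** Let $Z$ have i.i.d. $\mathcal{CN}(0,1)$ entries. For all $T,R,N,Q$, the supremum of $\mathbb E_Z\,\mathcal I(x)$ over input laws that meet the power constraint and do not depend on $Z$ is $(D_0+o(1))\log\rho$.

**Sources of ideas.** Jacobian arguments for pre-log lower bounds come from [1, 4]. Proving feasibility by checking a differential at one point of an incidence variety is standard in interference alignment [9]. Our converse counts inputs by a first-moment argument over the channel parameters, which is related in spirit to aligned image sets [10].

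## 2. Proof of Theorem 2

Switch off all but $m$ transmit antennas, so that we may assume $T=m$. Put $d_r=c+1$ for $r\le a$ and $d_r=c$ for $r>a$. Let $\mathbf 1$ denote an all-one vector, and let $P=\operatorname{diag}(1,0,\dots,0)\in\mathbb C^{m\times m}$.

**Lemma 6.** There are subspaces $V_r\subset\mathbb C^N$ of dimension $d_r$ and matrices $H_r\in\mathbb C^{N\times m}$ such that:

1. $v^{\mathsf T}H_r=0$ for all $v\in V_r$, and $H_r\mathbf 1=0$ for $r\le a$;
2. $H_r$ has rank $m-1$ for $r\le a$ and rank $m$ for $r>a$;
3. the following linear map of the vectors $v_r\in V_r$ $(r\le R)$ and $v'_r\in V_r$ $(r\le a)$ is injective:
$$
\Lambda(v,v')=\sum_{r\le R}\operatorname{diag}(v_r)H_r+\sum_{r\le a}\operatorname{diag}(v'_r)H_rP .
$$

*Proof.* We first obtain properties 1 and 3. The vectors $f_n=e_n-e_{n+1}$, $1\le n<N$, form a basis of $V=\{v:v^{\mathsf T}\mathbf 1=0\}$. List the $m(N-1)$ matrices $f_ne_t^{\mathsf T}$ by increasing $t$, and for each $t$ by increasing $n$. Put $\ell=a(c+1)\le N-1$, and delete the first $\ell$ and the last $\ell$ items. By hypothesis at least $(R-a)c$ items remain. Assign disjoint runs of $c$ consecutive remaining items to the indices $r>a$.

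Since $c\le N-2$, a run meets at most two columns. Suppose it has $i$ items in column $t$ and $c-i$ in column $t+1$. These involve the rows $N-i,\dots,N$ and $1,\dots,c-i+1$ respectively, and the two sets of rows are disjoint.

For $r>a$, let $V_r$ be spanned by the vectors $f_n$ in its run. Let a row of $H_r$ equal $e_t^{\mathsf T}$ if the run involves that row in column $t$, and zero if the run does not involve it. For each item $f_ne_t^{\mathsf T}$ of the run,
$$
f_n^{\mathsf T}H_r=0,\qquad \operatorname{diag}(f_n)H_r=f_ne_t^{\mathsf T}.
$$

The spaces $\operatorname{span}\{f_n:n>\ell\}$ and $\operatorname{span}\{f_n:n<N-\ell\}$ both have codimension $\ell$ in $V$, so they have a common complement $V'$. Write $V'=V_1\oplus\dots\oplus V_a$ with summands of dimension $c+1$, and put $H_r=\mathbf 1(e_1-e_m)^{\mathsf T}$ for $r\le a$. Then
$$
\operatorname{diag}(v)H_r=v(e_1-e_m)^{\mathsf T},\qquad \operatorname{diag}(v)H_rP=ve_1^{\mathsf T}.
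$$
Thus $\Lambda$ maps the variables with $r\le a$ isomorphically onto $V'e_1^{\mathsf T}\oplus V'e_m^{\mathsf T}$. This space meets the span of the undeleted items only in $0$, so $\Lambda$ is injective.

Now keep the $V_r$ fixed. The matrices satisfying property 1 form linear spaces. Property 2 holds on dense subsets of these spaces, because the annihilator of $V_r$ has dimension $mQ-1\ge m-1$ for $r\le a$ and $mQ\ge m$ for $r>a$. Property 3 is open, so a small perturbation of the $H_r$ gives all three. ∎

For $\xi\in\mathbb C^{N\times m}$ and a matrix $B$ made of $m$ blocks of size $N\times Q$, let $\xi*B$ be obtained by multiplying row $n$ of block $t$ by $\xi_{nt}$. Thus $B_r(x)=x*Z_r$, where $Z_r=[Z_{r,1}\cdots Z_{r,m}]$.

Let $\mathcal D_r$ be the smooth variety of $N\times mQ$ matrices of rank exactly $N-d_r$. Consider the map
$$
\Psi:\ \big(x,(B_r),(s_r)\big)\longmapsto\big((Z_r),(\bar y_r)\big)=\big((x^{-1}*B_r),\,(B_rs_r)\big).
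$$
Here $x$ has nonzero entries, $x^{-1}$ is its entrywise inverse, $B_r\in\mathcal D_r$, and $s_r\in\mathbb C^{mQ}$.

**The map $\Psi$ is a submersion at some point.** Let all entries of $x$ be $1$. Let the first column of block $t$ of $B_r$ be column $t$ of $H_r$. Since $\operatorname{rank}H_r+m(Q-1)=N-d_r$, we can choose the other columns so that the left kernel of $B_r$ is exactly $V_r$.

Let $g\in\mathbb C^{mQ}$ be the indicator vector of the first columns of all blocks, and let $g'$ be that of the first column of the first block. For $r\le a$, the kernel of $B_r$ is spanned by $g$. Take $s_r=g'$ for $r\le a$ and $s_r=g$ for $r>a$.

At this point the differential of $\Psi$ is
$$
\delta Z_r=\delta B_r-\xi*B_r,\qquad \delta\bar y_r=\delta B_r\,s_r+B_r\,\delta s_r,
$$
where $\xi=\delta x$. For $r>a$, the matrix $\delta B_r$ is unrestricted. For $r\le a$, tangency to $\mathcal D_r$ means $v^{\mathsf T}\delta B_r\,g=0$ for all $v\in V_r$.

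Given a target $(\delta Z,\delta\bar y)$, put $\delta B_r=\delta Z_r+\xi*B_r$. The target is attained if, for all $v\in V_r$,
$$
v^{\mathsf T}\delta B_r\,g=0\quad(r\le a),\qquad v^{\mathsf T}(\delta B_r\,s_r-\delta\bar y_r)=0\quad(r\le R).
$$
These are affine equations in $\xi$. With the pairing $\langle\xi,H\rangle=\sum\xi_{nt}H_{nt}$, we have
$$
v^{\mathsf T}(\xi*B_r)g=\langle\xi,\operatorname{diag}(v)H_r\rangle,\qquad v^{\mathsf T}(\xi*B_r)g'=\langle\xi,\operatorname{diag}(v)H_rP\rangle .
$$
So the linear part of the system is the transpose of $\Lambda$. It is surjective by Lemma 6, and the system is solvable.

**The input.** The points at which $\Psi$ is a submersion form a nonempty Zariski-open set. Its image in $Z$-space is constructible by Chevalley's theorem, and it is open in the usual topology. It therefore contains every $Z$ outside a proper algebraic subset. Fix such a $Z$ and a submersive point above it.

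The map $(x,(B_r))\mapsto Z$ is a submersion at that point. A local chart of its fibre gives a bounded holomorphic map $z\mapsto x(z)$ on a ball, with $\operatorname{rank}B_r(x(z))=N-d_r$ for all $r$. The holomorphic map
$$
(z,s)\mapsto\bar y=\big(B_r(x(z))s_r\big)_r\in\mathbb C^{RN}
$$
is a submersion at one point, hence almost everywhere. So if $z$ is uniform on the ball and $s$ is Gaussian, then $\bar y$ has a density $\varphi$.

Transmit $\gamma\sqrt\rho\,x(z)$, where the constant $\gamma>0$ enforces the power constraint. The rank conditions give
$$
h(y\mid x)\le\Big(RN-\sum_rd_r\Big)\log\rho+O(1).
$$
Let $p_K$ be the probability of the event $\varphi(\bar y)\le K$. On this event the conditional density of $\bar y$ is bounded. Conditioning on its indicator therefore gives
$$
h(y)\ge p_KRN\log\rho+(1-p_K)h(w)-O_K(1).
$$
Since $p_K\to1$ as $K\to\infty$, we obtain $D^-\ge\sum_rd_r=Rc+a$. ∎

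## 3. Proof of Theorem 3

An input can carry much information only if the matrices $B_r(x)$ have many small singular values. We show that, for almost every $Z$, few distinguishable inputs have this property. The estimates must allow the entries of $x$ to have arbitrarily different magnitudes.

Below, $C$ denotes constants depending only on $T,R,N,Q$, and $C_Z$ denotes constants that may also depend on $Z$. Their values may change from line to line.

For a matrix $Y$ with $N$ rows, let $\lambda_1(Y)\ge\dots\ge\lambda_N(Y)$ be the eigenvalues of $YY^{\mathsf H}$, and put $\Phi(Y)=\log\det(I+YY^{\mathsf H})$. A *contraction* of $Y$ is a matrix $\Theta Y$ with $\Theta$ diagonal and $0\preceq\Theta\preceq I$. Contraction does not increase any $\lambda_j$. Singular values are 1-Lipschitz, so
$$
1+\lambda_j(Y')\le(1+\|Y'-Y\|)^2\,(1+\lambda_j(Y)). \tag{2}
$$

### 3.1 Conditioning, attenuation and quantization

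If $J$ is a discrete function of $x$, then
$$
\mathcal I(x)\le H(J)+I(x;y\mid J). \tag{3}
$$

For $b\in[0,\infty)^N$, let $x^b$ be $x$ with row $n$ multiplied by $e^{-b_n/2}$. Then
$$
\mathcal I(x)\le\mathcal I(x^b)+\sum_r\mathbb E\Big[\sum_nb_n-\Phi(B_r(x))+\Phi(B_r(x^b))\Big]. \tag{4}
$$
To see this, take the output for $x^b$ and multiply coordinate $n$ at each antenna by $e^{b_n/2}$. The result is distributed as the output for $x$ plus independent noise, so its entropy is at least $h(y)$. Now subtract the Gaussian conditional entropies.

Each bracket in (4) is nonnegative, since with $B=B_r(x)$ it equals
$$
\log\det\big(\operatorname{diag}(e^{b_n})+BB^{\mathsf H}\big)-\log\det(I+BB^{\mathsf H}).
$$

Say that $x$ has *profile* $\alpha\in[0,\infty)^{N\times T}$ if
$$
e^{\alpha_{nt}}\le\max\{1,|x_{nt}|^2\}<e^{\alpha_{nt}+1}\quad\text{for all }n,t.
$$
Every $x$ has a unique integer profile. If $x$ has profile $\alpha$, then $x^b$ has profile $((\alpha_{nt}-b_n)^+)$.

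**Lemma 7.** The inputs with profile $\alpha$ can be partitioned, independently of $Z$, into at most $C\exp\big((1-\frac1N)\sum_{n,t}\alpha_{nt}\big)$ Borel cells with the following property. If $x$ and $x'$ lie in the same cell, then for every $r$ and every diagonal $0\preceq\Theta\preceq I$,
$$
I+\Theta B_r(x)B_r(x)^{\mathsf H}\Theta\preceq C(1+\|Z\|^2)\big(I+\Theta B_r(x')B_r(x')^{\mathsf H}\Theta\big). \tag{5}
$$
Consequently a random input with profile $\alpha$ satisfies $\mathcal I(x)\le H(\text{cell of }x)+C(1+\|Z\|^2)$.

*Proof.* For each $t$, choose $n_t$ maximizing $\alpha_{nt}$. If the maximum is positive, multiply column $t$ by the scalar that makes its $n_t$-th entry equal to $e^{\alpha_{n_tt}/2}$. This scalar has modulus in $[e^{-1/2},1]$. Otherwise leave the column unchanged. Then round all entries to Gaussian integers. The cells are the fibres of this map.

Column $t$ takes at most $C\exp(\sum_{n\ne n_t}\alpha_{nt})$ values, which gives the count.

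For $x,x'$ in one cell, we have $B_r(x)S=B_r(x')S'+E$, where $S,S'$ are diagonal with entries of modulus in $[e^{-1/2},1]$ and $\|E\|\le C\|Z\|$. Hence for every vector $v$,
$$
\|v^{\mathsf H}\Theta B_r(x)\|^2\le2e\big(\|v^{\mathsf H}\Theta B_r(x')\|^2+\|E\|^2\|v\|^2\big).
$$
This gives (5). By (5) and its symmetric counterpart, the relative entropy between the Gaussian output laws of two inputs in one cell is at most $C(1+\|Z\|^2)$. This bounds $I(x;y\mid\text{cell})$, and (3) finishes the proof. ∎

### 3.2 Two moment bounds

In this subsection $Y$ is an $N\times TQ$ matrix with independent entries $Y_{nj}\sim\mathcal{CN}(0,v_{nj})$, where $v_{nj}\ge0$. We fix $k\in\{0,\dots,N-1\}$.

**Lemma 8.** Let $v_{n,(1)}\ge v_{n,(2)}\ge\cdots$ be the variances in row $n$, padded with zeros, and put $d=N-k$. Then
$$
\mathbb E\Big[e^{-d\Phi(Y)}\big(1+\lambda_{k+1}(Y)\big)^{-dN}\Big]\le C\prod_{n=1}^N\prod_{i=1}^N(1+v_{n,(i)})^{-d/N}.
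$$

*Proof.* Let $\Gamma$ be an independent $N\times d$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Put $\Sigma=I+YY^{\mathsf H}$ and
$$
\psi(Y)=\mathbb E_\Gamma\big[e^{-\|Y^{\mathsf H}\Gamma\|^2}\det(\Gamma^{\mathsf H}\Gamma)^N\big]=e^{-d\Phi(Y)}\,\mathbb E_\Gamma\det(\Gamma^{\mathsf H}\Sigma^{-1}\Gamma)^N .
$$
The second equality is the substitution $\Gamma\to\Sigma^{-1/2}\Gamma$. We have $\Sigma^{-1}\succeq(1+\lambda_{k+1}(Y))^{-1}\Pi$ for an orthogonal projection $\Pi$ of rank $d$. Also $\mathbb E_\Gamma\det(\Gamma^{\mathsf H}\Pi\Gamma)^N$ is a positive constant. So the left side of the lemma is at most $C\,\mathbb E\psi(Y)$.

Put $K_j=\operatorname{diag}(v_{1j},\dots,v_{Nj})$. Integrating over $Y$ first gives
$$
\mathbb E\psi(Y)=\mathbb E_\Gamma\Big[\det(\Gamma^{\mathsf H}\Gamma)^N\prod_j\det(I+\Gamma^{\mathsf H}K_j\Gamma)^{-1}\Big]. \tag{6}
$$

For $S\succ0$ and $X,X'\succeq0$,
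$$
\det(S+X)\det(S+X')\ge\det(S+X+X')\det S,
$$
because $\det(S+X)/\det S=\det(I+X^{1/2}S^{-1}X^{1/2})$ decreases in $S$. Hence replacing two of the $K_j$ by their entrywise maximum and minimum does not decrease (6). Finitely many such replacements sort all rows at once. We may then discard all but the first $N$ factors of the product, since each factor is at most one.

Put $K_{(i)}=\operatorname{diag}(v_{1,(i)},\dots,v_{N,(i)})$. Write $\Gamma=U(\Gamma^{\mathsf H}\Gamma)^{1/2}$, where $U$ is a uniformly distributed orthonormal $d$-frame independent of $\Gamma^{\mathsf H}\Gamma$. For $K\succeq0$,
$$
\Gamma^{\mathsf H}(I+K)\Gamma\preceq(1+\|\Gamma\|^2)(I+\Gamma^{\mathsf H}K\Gamma).
$$
It follows that
$$
\mathbb E\psi(Y)\le\mathbb E(1+\|\Gamma\|^2)^{dN}\cdot\mathbb E_U\prod_{i=1}^N\det\big(U^{\mathsf H}(I+K_{(i)})U\big)^{-1}.
$$

Apply Hölder's inequality to the $N$ factors. The lemma then follows from the identity
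$$
\mathbb E_U\det(U^{\mathsf H}KU)^{-N}=(\det K)^{-d}\qquad(K\succ0).
$$
This is the normalization of the complex matrix angular central Gaussian law (compare [11]). To verify it, evaluate
$$
\pi^{-Nd}\int e^{-\operatorname{tr}\Gamma^{\mathsf H}K\Gamma}\,d\Gamma=(\det K)^{-d}
$$
in polar coordinates $\Gamma=US^{1/2}$, in which $d\Gamma$ is proportional to $(\det S)^{N-d}\,dS\,dU$. The integral over $S$ is a constant times $\det(U^{\mathsf H}KU)^{-N}$, and taking $K=I$ fixes the constant. ∎

Let $u\ge1$. Call a function $W\ge0$ of a matrix *$\beta$-tame* if $W\le e^{\beta u}$ and
$$
W(Y')\le(1+\|Y'-Y\|)^\beta\, W(Y)\quad\text{for all }Y,Y'.
$$

**Lemma 9.** Suppose that row $n$ of $Y$ has at least $k+p$ entries of variance at least $1$, where $p\ge1$ is an integer. Let $0\le\eta\le u$. Obtain $Y^+$ by multiplying row $n$ by $e^{\eta/2}$, and $Y^\circ$ by setting that row to zero. Put
$$
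f(Y)=\left(\frac{e^{\eta-\Phi(Y^+)+\Phi(Y)}}{1+\lambda_{k+1}(Y^\circ)}\right)^{p}.
$$
If $W$ is $\beta$-tame, then $\mathbb E[Wf]\le(2u)^{C_\beta}(\mathbb EW+1)$, where $C_\beta$ depends only on $\beta$ and the dimensions.

*Proof.* Select $k+p$ entries of row $n$ with variance at least $1$. Form $Y'$ by replacing each of them by
$$
Y'_{nj}=\sqrt{1-1/v_{nj}}\;Y_{nj}+g_j,
$$
with new independent $g_j\sim\mathcal{CN}(0,1)$. Then $Y'$ has the same law as $Y$. Since $|Y'_{nj}-Y_{nj}|\le|Y_{nj}|/\sqrt{v_{nj}}+|g_j|$, we have $\Pr(\|Y'-Y\|>u)\le Ce^{-u^2/C}$. Also $f\le e^{pu}$. Therefore
$$
\mathbb E[W(Y')f(Y')]\le(1+u)^\beta\,\mathbb E[W(Y)f(Y')]+Ce^{(\beta+p)u-u^2/C}.
$$
The last term is bounded in $u$. It remains to prove that $\mathbb E[f(Y')\mid Y]\le C(1+u)$.

Let $z$ be row $n$ of $Y'$. Put $\lambda=\lambda_{k+1}(Y^\circ)$ and $q=z\big(I+(Y^\circ)^{\mathsf H}Y^\circ\big)^{-1}z^{\mathsf H}$. By the rank-one determinant formula, the numerator in $f(Y')$ equals
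$$
\frac{1+q}{e^{-\eta}+q}\le1+\frac1{e^{-\eta}+q}.
$$

The orthogonal complement of the top $k$ right singular vectors of $Y^\circ$ meets the span of the selected coordinates in dimension at least $p$. Let the columns of $O$ be $p$ orthonormal vectors in this intersection, and put $\zeta=zO$. Then $q\ge\|\zeta\|^2/(1+\lambda)$, so
$$
f(Y')\le\big(1+(e^{-\eta}+\|\zeta\|^2)^{-1}\big)^p.
$$
Given $Y$, the vector $\zeta\in\mathbb C^p$ is Gaussian with identity covariance, so its density is at most $\pi^{-p}$. Hence
$$
\mathbb E[f(Y')\mid Y]\le C+C\int_0^1\frac{t^{p-1}}{(e^{-\eta}+t)^{p}}\,dt\le C(1+\eta).\qquad∎
$$

### 3.3 An inequality valid for all inputs

Put $L=\min\{T,M\}$. Fix an integer $u\ge1$ and a profile $\alpha\in\{0,\dots,u\}^{N\times T}$. Let $b_{n,1}\ge\dots\ge b_{n,T}$ be the sorted entries of row $n$ of $\alpha$, and put $b_{n,T+1}=0$.

For $x$ with profile $\alpha$ and $0\le i\le T$, let $x^{[i]}$ be $x$ with row $n$ multiplied by $e^{-b_{n,i+1}/2}$. Thus $x^{[T]}=x$. Define
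$$
\eta_l=\sum_n(b_{n,l}-b_{n,l+1}),\qquad \sigma_i=\sum_{l\le i}l\,\eta_l,
$$
$$
\Phi_{r,i}=\Phi(B_r(x^{[i]})),\qquad \Delta_{r,l}=\eta_l-\Phi_{r,l}+\Phi_{r,l-1}\ge0 .
$$
The profile $((\alpha_{nt}-b_{n,i+1})^+)$ of $x^{[i]}$ has at most $i$ positive entries in each row, and its entries sum to $\sigma_i$.

For each $r$, choose $k_r\in\{0,\dots,N-1\}$ and $\varepsilon_r\in\{0,1\}$. Call these choices *admissible* for $x$ if, for each $r$,
$$
\lambda_{k_r+1}(B_r(x))\le1\qquad\text{or}\qquad(k_r,\varepsilon_r)=(N-1,0).
$$
For $L\le i\le T$, put
$$
G_{r,i}(x)=\varepsilon_r(N-k_r)\Big(\frac{Q\sigma_L}N-\Phi_{r,L}\Big)+\sum_{l=L+1}^i(Ql-k_r)\Delta_{r,l}.
$$

**Proposition 10.** For almost every $Z$ there is a constant $C_Z$ with the following property. For all $u$, $\alpha$, $(k_r,\varepsilon_r)$ and $i$ as above, and every random input with profile $\alpha$ for which the choices are almost surely admissible,
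$$
\mathcal I(x^{[i]})\le\Big(1-\frac1N\Big)\sigma_i-\sum_r\mathbb E\,G_{r,i}(x)+C_Z\log(2u).
$$

*Proof.* Let $Z$ have i.i.d. $\mathcal{CN}(0,1)$ entries. This law has the same null sets as Lebesgue measure.

**Step 1: weights with small expectation.** Fix a deterministic $x$ with profile $\alpha$. We construct a weight $W_{r,i}(x)$ that depends on $Z$ only through $Z_{r,1},\dots,Z_{r,T}$. With $d=N-k_r$, start from
$$
\Big[e^{d(Q\sigma_L/N-\Phi_{r,L})}\big(1+\lambda_{k_r+1}(B_r(x^{[L]}))\big)^{-dN}\Big]^{\varepsilon_r}.
$$
Each entry of $x^{[L]}$ determines the variance of $Q$ entries of $B_r(x^{[L]})$. Since $QL<N$, the product $\prod_{n}\prod_{j\le N}(1+v_{n,(j)})$ for this matrix is at least $e^{Q\sigma_L}$. By Lemma 8, the starting weight has expectation at most $C$.

Next, for $l=L+1,\dots,i$, pass from $x^{[l-1]}$ to $x^{[l]}$ by amplifying one row at a time. Skip the rows with $b_{n,l}=b_{n,l+1}$. At each remaining step, multiply the weight by the factor $f$ of Lemma 9, where $Y$ is the current matrix $B_r$ and
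$$
k=k_r,\qquad p=Ql-k_r,\qquad \eta=b_{n,l}-b_{n,l+1}.
$$
Let $W_{r,i}(x)$ be the final product.

The hypotheses of Lemma 9 hold at each step:

- Since $L<l\le T$, we have $l>M$. Hence $Ql\ge N$ and $p\ge1$.
- Since $b_{n,l}>0$, row $n$ of $x^{[l-1]}$ has at least $l$ entries of modulus at least $1$. So row $n$ of $Y$ has at least $Ql$ variances that are at least $1$.
- The weight accumulated so far is at most $e^{Cu}$. It is a constant times a bounded number of bounded powers of the numbers $1+\lambda_j$ of fixed contractions of $Y$. By (2) it is $C$-tame.

There are at most $NT$ steps, so
$$
\mathbb E_ZW_{r,i}(x)\le(2u)^C. \tag{7}
$$

If the choices are admissible for $x$, then every factor $1+\lambda_{k_r+1}$ that was introduced as a denominator is at most $2$. In the first alternative, this holds because all the matrices involved are contractions of $B_r(x)$. In the second, the starting weight is $1$ and $\lambda_N(Y^\circ)=0$. The exponents telescope within each stage $l$, so
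$$
\log W_{r,i}(x)\ge G_{r,i}(x)-C. \tag{8}
$$

**Step 2: one null set for all inputs.** Partition the inputs $x$ with profile $\alpha$ according to the cell of $x^{[i]}$ in Lemma 7. Choose a representative $\hat x$ of each nonempty part, independently of $Z$, and put
$$
\Xi=\sum_{\hat x}\prod_rW_{r,i}(\hat x).
$$
By (7) and independence over $r$, we have $\mathbb E_Z\Xi\le(2u)^Ce^{(1-1/N)\sigma_i}$.

For each $u$ there are at most $(2u)^C$ choices of $\alpha$, $(k_r,\varepsilon_r)$ and $i$. So for a large constant $C'$, the sum of $(2u)^{-C'}e^{-(1-1/N)\sigma_i}\,\Xi$ over all $u$ and all choices has finite expectation. Hence for almost every $Z$, simultaneously for all $u$ and all choices,
$$
\log\Xi\le\Big(1-\frac1N\Big)\sigma_i+C_Z\log(2u). \tag{9}
$$

**Step 3: entropy.** Fix such a $Z$. Let $x$ be a random input as in the statement, and let $\hat x$ be its representative. Jensen's inequality gives
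$$
H(\hat x)+\sum_r\mathbb E\log W_{r,i}(\hat x)\le\log\Xi.
$$
By (5), corresponding numbers $1+\lambda_j$ in the weights of $x$ and $\hat x$ agree up to a factor $C_Z$. Together with (8), this gives $\log W_{r,i}(\hat x)\ge G_{r,i}(x)-C_Z$. Finally, $\mathcal I(x^{[i]})\le H(\hat x)+C_Z$ by Lemma 7. Combining these inequalities with (9) proves the proposition. ∎

From now on, fix a $Z$ for which Proposition 10 holds and no $Z_{r,t}$ has a zero row. By (4),
$$
\mathcal I(x)\le\mathcal I(x^{[i]})+\sum_r\sum_{l>i}\mathbb E\Delta_{r,l}.
$$
Choose weights $1=\omega_1=\dots=\omega_L\ge\omega_{L+1}\ge\dots\ge\omega_{T+1}=0$. Insert Proposition 10 and average over $i\in\{L,\dots,T\}$ with probabilities $\omega_i-\omega_{i+1}$. The result is
$$
\mathcal I(x)\le\Big(1-\frac1N\Big)\sum_l\omega_l\,l\,\eta_l-\sum_r\mathbb E\,\Omega_r+C_Z\log(2u), \tag{10}
$$
where
$$
\Omega_r=\varepsilon_r(N-k_r)\Big(\frac{Q\sigma_L}N-\Phi_{r,L}\Big)+\sum_{l>L}\big(\omega_l(Ql-k_r+1)-1\big)\Delta_{r,l}.
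$$

### 3.4 Two numerical facts

**Lemma 11.**

- **(a)** $Rc_*\le A$, and $(N-1)/Q\le D^*\le\tau(N-1)<RN$.
- **(b)** Let $d_1,\dots,d_R$ be nonnegative integers with $\sum_rd_r>D^*$. Then for every real $\kappa\ge0$,
$$
F(\kappa):=\frac{\kappa(N-1)}Q-\sum_rd_r(\kappa-N+d_r)^+\le D^*.
$$

*Proof.* (a) Put $\theta=k_*-Q\tau\in(0,1]$. The two entries of the minimum defining $A$ are
$$
\tau(N-1)+a-R\theta\qquad\text{and}\qquad\tau(N-1)+\frac{\theta(N-1)}Q-a(c_*+1).
$$
Taking $a=0$ gives $A\ge Rc_*$. If $a\le R\theta$, the first entry is at most $\tau(N-1)$. If $a>R\theta$, the second is, because
$$
R(c_*+1)\ge R(N-Q\tau)=\tau(N-1)\ge(N-1)/Q.
$$
The remaining claims follow from $1\le k_*-1\le Q\tau$ and $\tau\le R$.

(b) The claim is immediate for $\kappa\le k_*-1$. Since $F$ is affine on $[k_*-1,k_*]$, it remains to treat $\kappa\ge k_*$. Put $a=\sum_rd_r-Rc_*$, which is a positive integer by (a). Every integer $d$ satisfies $d(d-c_*)\ge(c_*+1)(d-c_*)$. Dropping the positive parts therefore gives
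$$
F(\kappa)\le\frac{k_*(N-1)}Q-a(c_*+1)+(\kappa-k_*)\Big(\frac{N-1}Q-\sum_rd_r\Big).
$$
The last term is nonpositive by (a). Since $Rc_*+a>A$, the definition of $A$ forces $k_*(N-1)/Q-a(c_*+1)\le A$. ∎

### 3.5 Completion of the proof

We first show that for every integer $u\ge1$ and every input with $\|x\|^2\le e^u$ almost surely,
$$
\mathcal I(x)\le\min\{L(N-1),\,D^*\}\,u+C_Z\log(2u). \tag{11}
$$
By (3), we may condition on any function of $x$ that takes polynomially many values in $u$. In particular, we may fix the integer profile whenever we use (10).

**The bound $L(N-1)$.** In (10), take $(k_r,\varepsilon_r)=(N-1,0)$ for all $r$, and $\omega_l=\min\{1,L/l\}$ for $l\le T$. If $L<l\le T$, then $L=M$ and $l=M+j$ with $j\ge1$. Hence
$$
\omega_l(Ql-N+2)\ge\frac{M(j+1)}{M+j}\ge1,
$$
and so $\Omega_r\ge0$. Also $\sum_l\omega_ll\eta_l\le L\sum_nb_{n,1}\le LNu$. This gives the first bound.

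**The bound $D^*$, special case.** Let $d_r$ be the number of $j$ with $\lambda_j(B_r(x))\le1$. Suppose that $\sum_rd_r>D^*$ almost surely. Condition on the profile and on $(d_r)$.

If some $d_r=N$, then $\|x\|\le C_Z$, because no $Z_{r,t}$ has a zero row. In that case $\mathcal I(x)\le C_Z$. So assume that all $d_r<N$.

Take $\omega_l=N/(Ql)$ for $L<l\le T$, and define $\kappa$ by
$$
\kappa u=\frac{Q\sigma_L}N+\sum_{l>L}\eta_l .
$$
The first term of (10) is then $\kappa(N-1)u/Q$.

If $d_r=0$, take $(k_r,\varepsilon_r)=(N-1,0)$. Otherwise take $k_r=N-d_r$, with $\varepsilon_r=1$ exactly when $\kappa>k_r$. These choices are admissible. Since $k_r\ge1$ and $\omega_l\le1$, for $l>L$ we have
$$
\omega_l(Ql-k_r+1)-1=N-1-\omega_l(k_r-1)\ge N-k_r .
$$
Thus $\Omega_r\ge0$ when $\varepsilon_r=0$. When $\varepsilon_r=1$, the sum telescopes:
$$
\Omega_r\ge d_r\Big(\frac{Q\sigma_L}N-\Phi_{r,L}+\sum_{l>L}\Delta_{r,l}\Big)=d_r(\kappa u-\Phi_{r,T})\ge d_r(\kappa-k_r)u-C_Z .
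$$
The last step holds because only $k_r$ of the numbers $\lambda_j(B_r(x))$ exceed $1$, and each is at most $C_Ze^u$. By (10) and Lemma 11(b),
$$
\mathcal I(x)\le F(\kappa)u+C_Z\log(2u)\le D^*u+C_Z\log(2u).
$$

**The bound $D^*$, general case.** Let $g$ be the least nonnegative integer such that more than $D^*$ of the $RN$ numbers $\lambda_j(B_r(x))$ are at most $e^g$. It exists because $D^*<RN$, and $g\le u+C_Z$. Condition on $g$.

The input $e^{-g/2}x$ falls under the special case, with $u$ replaced by $u'=\max\{1,u-g\}$. By (4),
$$
\mathcal I(x)\le\mathcal I(e^{-g/2}x)+\mathbb E\sum_{r,j}\log\frac{e^g+\lambda_j(B_r(x))}{1+\lambda_j(B_r(x))}.
$$
The sum vanishes if $g=0$. If $g\ge1$, then by minimality at most $D^*$ of the eigenvalues are at most $e^{g-1}$. Each of these contributes at most $g$, and every other eigenvalue contributes at most $\log(1+e)$. Hence
$$
\mathcal I(x)\le D^*(u'+g)+C_Z\log(2u).
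$$
Since $u'+g\le u+C_Z$, this proves (11).

**Average power.** Let $J$ be the least positive integer with $\|x\|^2\le e^J$. Then $\mathbb EJ\le1+\log(1+N\rho)$, and $H(J)\le1+\log\mathbb EJ$ because $J$ takes positive integer values. Apply (3), then (11) for each value of $J$, and then Jensen's inequality. Together with Lemma 11(a), this proves Theorem 3. ∎

## 4. Proofs of Theorem 1 and Corollary 4

Suppose that $k_*=mQ$ with $2\le m\le T$. Write $c=c_*$ and
$$
a=\Big\lfloor\frac{m(N-1)-Rc}{c+2}\Big\rfloor\ge0 .
$$
This is the largest integer with $Rc+a\le m(N-1)-a(c+1)$. Both entries of the minimum defining $A$ are integers. For every larger value of $a$, the second entry is therefore at most the present value of $Rc+a$. Hence $A=Rc+a$.

We claim that
$$
D^-\ge\max\{(m-1)(N-1),\,A\}. \tag{12}
$$
Since $m-1\le\tau$, (1) gives $D^-\ge(m-1)(N-1)$. Suppose that $A>(m-1)(N-1)$. Then
$$
a(c+1)\le m(N-1)-A<N-1<A=Rc+a.
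$$
In particular $ac<Rc$, so $c\ge1$ and $a<R$. Theorem 2 applies and gives $D^-\ge A$. This proves (12).

If $Q=1$ and $T>\tau$, then $m=k_*$ satisfies $2\le m\le T$, and the right side of (12) is $D^*$. With Theorem 3, this proves **Theorem 1**. The same comparison proves Corollary 4(d).

Part (a) follows from (1) and $D^*\le\tau(N-1)$.

The hypothesis of (b) is equivalent to $M\le\tau$. Then (1) gives $D^-\ge\min\{T,M\}(N-1)$, and Theorem 3 gives this upper bound for every $R$.

For (c), (1) with $m=R$ gives $D^-\ge R(N-RQ)$. Put $p=RQ$. If $p=1$, then $\tau=1$ and (a) applies. If $p\ge2$, then $N\ge p^2$ implies $p-1\le Q\tau<p$, so $k_*=p$. It also implies
$$
\frac{(p-1)(N-1)}Q\le R(N-p),\qquad R(N-1)-(N-p+1)\le R(N-p).
$$
The second inequality shows that no $a\ge1$ improves on $a=0$ in the definition of $A$. Hence $D^*=R(N-p)$. ∎

## 5. Proof of Theorem 5

The lower bound follows from the Gaussian inputs of [1] and Fatou's lemma. For the upper bound, the conditioning on $J$ and on the profile in Section 3.5 does not involve $Z$. It therefore suffices to prove $\mathbb E_Z\mathcal I(x)\le D_0u+C$ for inputs with a fixed profile $\alpha\in\{0,\dots,u\}^{N\times T}$.

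Repeat each column of $\alpha$ exactly $Q$ times, and let $\nu$ be the maximum weight of a matching between the rows and columns of the resulting matrix. Egerváry's theorem [12, Theorem 17.1] states that $\nu$ is the minimum total of nonnegative row and column weights such that each entry is at most the sum of its row weight and its column weight. Replace the weights of the $Q$ copies of a column by their minimum, and cap them at $u$. We obtain $p_n\ge0$ and $q_t\in[0,u]$ with
$$
\alpha_{nt}\le p_n+q_t,\qquad \sum_np_n+Q\sum_tq_t\le\nu .
$$

Take a maximum-weight matching with no entry of weight zero, and the corresponding minor of $B_r(x)$. This minor is affine in each entry of $Z$. The monomial given by the matching has a coefficient of squared modulus at least $e^\nu$. For $z\sim\mathcal{CN}(0,1)$ and complex constants $\beta,\beta'$, Jensen's formula gives
$$
\mathbb E\log|\beta z+\beta'|^2\ge\log|\beta|^2+\mathbb E\log|z|^2.
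$$
Apply this to the variables of the matching in turn. By Cauchy–Binet, $e^{\Phi(B)}$ is at least the squared modulus of any minor of $B$. Therefore
$$
\mathbb E_Z\Phi(B_r(x))\ge\nu-C .
$$

Put $m=\lfloor\tau\rfloor+1$. Let $q$ be the $m$-th largest of the $q_t$, with $q=0$ if $T<m$. Put $\sigma=\sum_t(q_t-q)^+$ and $b_n=p_n+q$.

The input $x^b$ has a profile whose entries in column $t$ are at most $(q_t-q)^+$. Lemma 7 gives $\mathbb E_Z\mathcal I(x^b)\le(N-1)\sigma+C$. Hadamard's inequality gives $\mathbb E_Z\Phi(B_r(x^b))\le Q\sigma+C$. The law of $x$ does not depend on $Z$, so we may exchange the expectations in (4):
$$
\begin{aligned}
\mathbb E_Z\mathcal I(x)&\le(N-1)\sigma+R\Big(Nq-Q\sum_t\min\{q_t,q\}\Big)+C\\
&\le\min\{T,m-1\}(N-1)(u-q)+R(N-mQ)\,q+C .
\end{aligned}
$$
The coefficient of $u-q$ is at most $D_0$, because $m-1\le\tau$. If $q>0$, then $T\ge m>\tau$, so $R(N-mQ)\le D_0$ as well. Hence $\mathbb E_Z\mathcal I(x)\le D_0u+C$. ∎

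## 6. What remains open

For $Q=1$, the generic pre-log is now known for all $T$, $R$ and $N$. For $Q\ge2$ and $T>\tau$, our bounds do not always coincide. Corollary 4(a) confines the pre-log to an interval of length less than one, but we do not determine it in general. The exceptional null set in Theorem 3 is not explicit, and our results do not cover the case in which all $Z_{r,t}$ are equal.
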